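\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}

\begin{document}

\title{A direct proof of the stability of the Gieseker point\\ of a homogeneous bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Biliotti and Ghigi proved that an irreducible homogeneous bundle with a nonzero section on a rational homogeneous space has stable Gieseker point. We deduce this from a highest weight argument, Schur's lemma and the inequality $t+|t|\le e^t$, without any criterion from geometric invariant theory. We also give a short proof of their sharp bound for the first eigenvalue of K\"ahler metrics on irreducible Hermitian symmetric spaces.
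\end{abstract}

\section{Introduction}

For a holomorphic vector bundle $E$ of rank $r$ on a compact complex manifold $X$, the pointwise wedge product of sections is a linear map
\[
T_E:\Lambda^rH^0(X,E)\longrightarrow H^0(X,\det E),
\]
called the \emph{Gieseker point} of $E$. The group $\Sl(H^0(X,E))$ acts on the space of linear maps between these two vector spaces, and $T_E$ is \emph{stable} if its orbit is closed and its stabiliser is finite. Gieseker \cite{gieseker} introduced $T_E$ to construct moduli of bundles. In that construction one first twists $E$ by a high power of an ample line bundle. Biliotti and Ghigi showed that irreducible homogeneous bundles need no twist.

As in their paper, a \emph{rational homogeneous space} is a quotient $G/P$, where $G$ is a simply connected complex semisimple group and $P$ is a parabolic subgroup containing no simple factor of $G$. A homogeneous bundle is \emph{irreducible} if it is induced by an irreducible representation of $P$.

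\begin{teo}[{\cite[Thm.~1]{bg08}}]\label{main}
On a rational homogeneous space $X=G/P$, every irreducible homogeneous bundle $E$ with $H^0(X,E)\ne0$ has stable Gieseker point.
\end{teo}

Two proofs are given in \cite{bg08}. The first obtains the closedness of the orbit from Luna's criterion \cite{luna}, which rests on the slice theorem, after computing a normaliser. It then describes the stabiliser through automorphisms of $E$ and applies Ramanan's theorem \cite{ramanan} that $E$ is simple. The second finds a balanced basis of sections by Schur's lemma and applies a theorem of Wang \cite{wang}, which rests on the Kempf--Ness theorem \cite{kn} and on estimates for an integral functional. A balanced basis detects only the closedness of the orbit (see \cite{seyyedali} and the example at the end of \S\ref{sec-stab}), so on this route too the stabiliser requires an argument. The later work of Mossa \cite{mossa} on homogeneous bundles takes Theorem \ref{main} as an input.

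The purpose of this note is to give a proof that needs none of these results. We show directly that
\begin{equation}\label{growth}
\|a.T_E\|^2\ \ge\ c\,\log|a|\qquad\text{for all } a\in\Sl(H^0(X,E)),
\end{equation}
where $c>0$ and $|a|$ is the operator norm. Thus the orbit map is proper, which gives both halves of stability at once. Only textbook facts on semisimple groups and their representations are used.

The ingredients have clear antecedents. Writing the norm along an orbit as a sum of exponentials is the starting point of Kempf and Ness \cite{kn}. Our use of Schur's lemma is a linear version of the one in the second proof of \cite{bg08}. Lemma \ref{inj} is an infinitesimal form of the finiteness statement obtained there from Ramanan's theorem; we prove it by the classical Borel--Weil device of restricting to the big cell. What we add is that these elementary steps combine, in one chain of inequalities, to give the whole theorem.

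Theorem \ref{main} was motivated by spectral geometry. Arezzo, Ghigi and Loi \cite{agl}, extending work of Bourguignon, Li and Yau \cite{bly}, showed that globally generated bundles with stable Gieseker point give upper bounds for the first positive eigenvalue $\lambda_1$ of the Laplacian of a K\"ahler metric. In this way \cite{bg08} proved the next statement for the classical types, and obtained the weaker bounds $36/17$ and $133/53$ for the two exceptional spaces. The general case is due to the same authors \cite{bg13}.

\begin{teo}[\cite{bg08,bg13}]\label{eigen}
On an irreducible Hermitian symmetric space $X$ of compact type, every K\"ahler metric $g$ with K\"ahler form in $2\pi c_1(X)$ satisfies $\lambda_1(g)\le2$. Equality holds for the symmetric metric.
\end{teo}

So that all three theorems of \cite{bg08} are covered, \S\ref{sec-eig} gives a short proof of Theorem \ref{eigen} by another properness estimate. The two sections are logically independent.

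\section{Stability of the Gieseker point}\label{sec-stab}

Let $X=G/P$ and $E$ be as in Theorem \ref{main}. Put $o=eP$, $T=T_E$ and
\[
V=H^0(X,E),\qquad V'=H^0(X,\det E),\qquad \W=\Hom(\Lambda^rV,V').
\]
An element $a\in\Sl(V)$ acts on $S\in\W$ by $a.S=S\circ\Lambda^ra^{-1}$. The group $G$ acts on sections by $(\gamma s)(x)=\gamma\, s(\gamma^{-1}x)$. It therefore acts by conjugation on $\End V$ and on $\W$, and this last action fixes $T$.

Choose a Cartan subalgebra $\lieh\subset\lieg$ and positive roots so that $P$ contains the negative Borel subgroup. Let $N$ be the unipotent subgroup of the positive roots. The big cell $N\cdot o$ is dense in $X$. Let $L$ be the Levi factor of $P$ whose Lie algebra contains $\lieh$. The unipotent radical of $P$ acts trivially on the irreducible module $E_o$, so $E_o$ is irreducible under $L$.

Define $z\in\lieh$ by $\alpha(z)=0$ for the simple roots of $L$ and $\alpha(z)=1$ for the other simple roots. Then $z$ is central in the Lie algebra of $L$, so \emph{$z$ acts on $E_o$ as a scalar}. Since $P$ contains no simple factor, $z$ has a nonzero component in each simple ideal of $\lieg$, so \emph{no proper ideal of $\lieg$ contains $z$}.

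The first lemma is part of the Borel--Weil theorem. We recall its proof.

\begin{lemma}\label{bw}
The evaluation $V\to E_o$ is onto, and $V$ is an irreducible $G$-module.
\end{lemma}

\begin{proof}
The image of the evaluation is a $P$-submodule. It is nonzero, because some translate of a nonzero section does not vanish at $o$. Hence it is $E_o$. An $N$-invariant section is determined by its value at $o$, since $N\cdot o$ is dense. This value is fixed by $N\cap L$, so it lies on the highest weight line of $E_o$. Thus $V$ has only one highest weight line, and is irreducible.
\end{proof}

In particular $T\neq0$. Define a linear map $\delta:\End V\to\W$ by
\[
\delta(A)(s_1\wedge\dots\wedge s_r)=\sum_{i=1}^r T(s_1\wedge\dots\wedge As_i\wedge\dots\wedge s_r).
\]
It is $G$-equivariant because $G$ fixes $T$.

\begin{lemma}\label{inj}
The map $\delta$ is injective.
\end{lemma}

\begin{proof}
Otherwise $\ker\delta$ contains an irreducible $G$-submodule $M$. Let $A\in M$ be a highest weight vector, of weight $\mu$. So $A\ne0$, $A$ commutes with $N$, and $[z,A]=\mu(z)A$.

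If $s(o)=0$, evaluating $\delta(A)(s\wedge s_2\wedge\dots\wedge s_r)=0$ at $o$ gives
\[
(As)(o)\wedge s_2(o)\wedge\dots\wedge s_r(o)=0 .
\]
The vectors $s_i(o)$ are arbitrary, so $(As)(o)=0$. Hence $A$ descends to an endomorphism $A_o$ of the quotient $E_o$ of $V$. Moreover $A_o\ne0$. Otherwise the $N$-invariant subspace $AV$ would consist of sections vanishing at $o$, hence on the dense set $N\cdot o$, and $A$ would be zero.

Since $z$ is a scalar on $E_o$, we have $\mu(z)A_o=[z,A_o]=0$, so $\mu(z)=0$. Every weight of $M$ is $\mu$ minus a sum of positive roots, so the eigenvalues of $z$ on $M$ are $\le0$. Their sum is zero, as $\lieg=[\lieg,\lieg]$. Thus $z$ acts trivially on $M$, and so does the ideal it generates, which is $\lieg$. By Schur's lemma $A$ is a nonzero multiple of $\Id$. But $\delta(\Id)=rT\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a maximal compact subgroup $K\subset G$ and $K$-invariant Hermitian products on $V$ and $V'$. Give $\W$ the induced Hilbert--Schmidt product, and let $|\cdot|$ be the operator norm on $\End V$. By Lemma \ref{inj} there is $\kappa>0$ such that
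\begin{equation}\label{one}
\|\delta(A)\|^2\ge\kappa|A|^2\qquad\text{for all }A\in\End V.
\end{equation}
The linear form $A\mapsto\langle\delta(A),T\rangle$ is $K$-invariant, so it equals $\tr(AC)$ for some $C$ commuting with $K$. By Lemma \ref{bw} and Schur's lemma $C$ is a scalar. Hence
\begin{equation}\label{two}
\langle\delta(A),T\rangle=0\qquad\text{whenever }\tr A=0 .
\end{equation}

Let $a\in\Sl(V)$. Write $a=ue^{-A/2}$ with $u$ unitary and $A$ Hermitian. Then $\tr A=0$ and $\log|a|\le|A|/2$. Take an orthonormal basis $\{e_i\}$ of $V$ with $Ae_i=t_ie_i$. For $I=\{i_1<\dots<i_r\}$ set
\[
t_I=t_{i_1}+\dots+t_{i_r},\qquad p_I=\|T(e_{i_1}\wedge\dots\wedge e_{i_r})\|^2 .
\]
The unitary factor $u$ does not affect the norm of $a.T$, so
\[
\|a.T\|^2=\sum_I e^{t_I}p_I,\qquad
\langle\delta(A),T\rangle=\sum_I t_Ip_I,\qquad
\|\delta(A)\|^2=\sum_I t_I^2p_I .
\]
Now use in turn \eqref{one}, the bound $|t_I|\le r|A|$, equation \eqref{two}, and the inequality $|t|+t\le e^t$:
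\[
\kappa|A|^2\le\sum_I t_I^2p_I
\le r|A|\sum_I|t_I|\,p_I
= r|A|\sum_I\bigl(|t_I|+t_I\bigr)p_I
\le r|A|\,\|a.T\|^2 .
\]
Therefore $\|a.T\|^2\ge\kappa|A|/r$, which gives \eqref{growth} with $c=2\kappa/r$.

Since $\Sl(V)$ is closed in $\End V$, it follows that the sets $\{a\in\Sl(V):\|a.T\|\le R\}$ are compact. So the orbit is closed in the classical topology and, being constructible, in the Zariski topology. The stabiliser is a compact affine algebraic group, hence finite.
\end{proof}

It is noted in \cite{bg08} that the theorem holds over any algebraically closed field of characteristic zero. This follows from the complex case. Indeed $G$, $P$ and $E$ are determined by root data and a highest weight, so they are defined over $\overline{\mathbb Q}$. The formation of $T_E$ commutes with field extension, and neither the closedness of an orbit nor the finiteness of a stabiliser is affected by an extension of algebraically closed fields.

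The hypothesis on $P$ enters only through Lemma \ref{inj}, and it cannot be dropped. Let $\Sl(2)\times\Sl(2)$ act on $\PP^1$ through the first factor, and let $E=\OO(1)\otimes\C^2$, with the second factor acting on $\C^2$. Then $E_o$ and $V$ are irreducible and \eqref{two} holds, but the second factor lies in the stabiliser of $T_E$.

\section{The first eigenvalue of Hermitian symmetric spaces}\label{sec-eig}

We follow the method of Hersch \cite{hersch} and of \cite{bly}, in which test functions are moved by an automorphism until they have mean zero. As in \cite{bg13}, the test functions are the components of the moment map. There the automorphism is found by means of Satake--Furstenberg compactifications. Here it is found by minimising an integrated Kempf--Ness function, an idea developed in general in \cite{bg17}; in our situation a direct estimate suffices.

We need the following classical result of Lichnerowicz and Matsushima.

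\begin{teo}[see {\cite[Thm.~2.4.3]{futaki}}]\label{lich}
Let $g_0$ be a K\"ahler metric on a compact manifold with $\Ric(g_0)=g_0$. Then $\lambda_1(g_0)\ge2$. If $f$ is a real function of mean zero whose gradient is a holomorphic vector field, then $d^*df=2f$.
\end{teo}

Let $X$ be as in Theorem \ref{eigen}, of complex dimension $m$. Let $g_0$ be the symmetric metric with $\Ric(g_0)=g_0$; its K\"ahler form $\omega_0$ lies in $2\pi c_1(X)$. We have $X=G/P$ with $G$ simple, and a maximal compact subgroup $K$ acts transitively by isometries of $g_0$, with irreducible isotropy representation \cite[Ch.~VIII]{helgason}. So every $K$-invariant symmetric $2$-tensor on $X$ is a constant multiple of $g_0$.

Embed $X$ equivariantly in $\PP(U)$, where $U$ is an irreducible $G$-module of dimension $n$ with a $K$-invariant Hermitian product. Let $v_x$ be a unit vector on the line $x\in X$. Each $\xi\in i\liek$ acts on $U$ as a Hermitian operator, and we put
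\[
f_\xi(x)=\langle\xi v_x,v_x\rangle .
\]

\begin{lemma}\label{centre}
Let $\nu$ be a probability measure on $X$ given by a smooth volume form. There is $\gamma\in G$ such that $\int_X f_\xi(\gamma x)\,d\nu(x)=0$ for all $\xi\in i\liek$.
\end{lemma}

\begin{proof}
Set $\Psi(\gamma)=\int_X\log\|\gamma v_x\|\,d\nu(x)$. The derivative of $\Psi(e^{t\xi}\gamma)$ at $t=0$ is the integral in the statement. So it is enough to show that $\Psi$ has a minimum.

For a unit vector $w\in U$ put $Z(w,\varepsilon)=\{x\in X:|\langle v_x,w\rangle|<\varepsilon\}$. Since $X$ spans $U$, its hyperplane sections have measure zero. Hence each $w$ admits an $\varepsilon>0$ with $\nu(Z(w,2\varepsilon))\le1/(2n)$. Also $Z(w',\varepsilon)\subset Z(w,2\varepsilon)$ when $\|w'-w\|<\varepsilon$. By compactness of the unit sphere there is a single $\varepsilon\in(0,1)$ with $\nu(Z(w,\varepsilon))\le1/(2n)$ for all $w$.

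Let $\sigma$ be the largest singular value of $\gamma$ on $U$, and let $w$ be a unit eigenvector of $\gamma^*\gamma$ with eigenvalue $\sigma^2$. Then $\|\gamma v_x\|\ge\varepsilon\sigma$ outside $Z(w,\varepsilon)$. Since $\gamma$ has determinant $1$, we have $\sigma\ge1$ and $\|\gamma v_x\|\ge\sigma^{1-n}$ everywhere. Hence
\[
\Psi(\gamma)\ge\log(\varepsilon\sigma)-\nu(Z(w,\varepsilon))\,n\log\sigma\ge\log\varepsilon+\tfrac12\log\sigma .
\]
The image of $G$ in $\Sl(U)$ is closed, so $\Psi$ attains its minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Up to a constant factor, the Fubini--Study gradient of the function $[v]\mapsto\langle\xi v,v\rangle/\|v\|^2$ is the holomorphic vector field generated by $\xi$. This field is tangent to $X$, and the metric induced on $X$ is a multiple of $g_0$. So the $g_0$-gradient of $f_\xi$ is holomorphic, and it is nonzero for $\xi\neq0$. The $g_0$-mean of $f_\xi$ is a $K$-invariant linear form on $i\liek$, hence zero. By Theorem \ref{lich}, $d^*df_\xi=2f_\xi$ for the metric $g_0$, and $\lambda_1(g_0)=2$.

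Let $f_j=f_{\xi_j}$, where $\{\xi_j\}$ is an orthonormal basis of $i\liek$ for the Killing form. By $K$-invariance there are constants $b>0$ and $b'$ with
\[
\sum_j f_j^2=b,\qquad \sum_j df_j\otimes df_j=b'g_0 .
\]
The eigenvalue equation and integration by parts give $2mb'=2b$.

Now let $g$ be a K\"ahler metric with K\"ahler form $\omega\in2\pi c_1(X)$. By Lemma \ref{centre} there is $\gamma\in G$ such that the functions $h_j=f_j\circ\gamma$ have mean zero with respect to $\omega^m$. Since $\gamma$ is holomorphic,
\[
\sum_j|dh_j|_g^2\,\omega^m=b'\tr_g(\gamma^*g_0)\,\omega^m=2mb'\,\gamma^*\omega_0\wedge\omega^{m-1}.
\]
The form $\gamma^*\omega_0$ is cohomologous to $\omega$, and $\sum_jh_j^2=b$. So the Rayleigh principle gives
\[
\lambda_1(g)\,b\int_X\omega^m\le\sum_j\int_X|dh_j|_g^2\,\omega^m=2b\int_X\omega^m ,
\]
that is, $\lambda_1(g)\le2$.
\end{proof}

\end{document}
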